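\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Sharp unique continuation for the Benjamin--Bona--Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unique continuation for finite energy solutions of the
Benjamin--Bona--Mahony equation
\[
u_t-u_{txx}+u_x+uu_x=0 .
\]
We prove that a solution is trivial if it decays like $e^{-\lambda x}$ in the
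energy norm, as $x\to+\infty$, at two different times, with $\lambda$ above a
threshold. The threshold tends to $1$ for small solutions and is of order
$\norm{u}_{H^1}^2$ for large ones, and both statements are optimal. We also
prove that a solution on the line or on the circle which vanishes on an open
set is trivial, with no size or sign condition. This settles a problem of
Rosier and Zhang, and gives weak stabilization by any localized damping.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the Benjamin--Bona--Mahony (BBM)
equation
\begin{equation}\label{bbm}
u_t-u_{txx}+u_x+uu_x=0
\end{equation}
and of its generalization
\begin{equation}\label{gbbm}
u_t-u_{txx}+\partial_x f(u)=0 .
\end{equation}
Here $x$ ranges over $\R$ or $\T=\R/2\pi\mathbb Z$, and $f$ is a nonzero real
polynomial with $f(0)=0$. Equation \eqref{bbm} is the case $f(u)=u+u^2/2$. A
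\emph{solution} is always an element of $C^1(\R;H^1)$. Each datum in $H^1$
generates exactly one, and its conserved $H^1$ norm is denoted by
$\norm{u}_{H^1}$.

There are two main results. The first determines how fast a nonzero solution
of \eqref{bbm} can decay on one side at two times. The second shows that a
nonzero solution of \eqref{gbbm} cannot vanish on any open set.

\subsection{Motivation}

\subsubsection{Unique continuation questions}
For many dispersive equations, fast spatial decay at two times forces a
solution to vanish. For Schr\"odinger equations the critical decay is
Gaussian, as in Hardy's uncertainty principle \cite{EKPV10}. For generalized
KdV equations it is $e^{-cx^{3/2}}$ on the right half-line \cite{EKPV07}. Lee
and Yu obtained the following fourth-order result.

\begin{thmA}[\cite{LY}]
Let $u\in C^1([0,1];H^6(\R^d))$ solve
$i\partial_tu+\sum_j\partial_{x_j}^4u=Vu$, where $V$ and its spatial
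derivatives up to order three are bounded and
$\int_0^1\sup_{|x|>R}|V|\,dt\to0$ as $R\to\infty$. If
$u(0),u(1)\in H^3(e^{\lambda|x|^\alpha}dx)$ for some $\lambda>0$ and
$\alpha>4/3$, then $u\equiv0$.
\end{thmA}

The key step in \cite{LY}, which builds on Kenig--Ponce--Vega \cite{KPV}, is to
conjugate the equation by a linear exponential weight and to split the
frequencies according to the sign of the real part of the new symbol. One part
is controlled from the initial time and the other from the final time. This
carries the decay to intermediate times, where it is compared with a lower
bound. We apply this idea to an equation whose symbol has a pole.

\subsubsection{The Benjamin--Bona--Mahony equation}
Equation \eqref{bbm} was proposed in \cite{BBM} as an alternative to KdV for
long water waves. Its unique continuation properties are much less understood.
The lines $x=\mathrm{const}$ are characteristic, so the local Carleman
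estimates used for KdV have no counterpart. The linearized equation with a
time-independent potential was treated by spectral methods in \cite{ZZ}. For
the nonlinear equation, the closest result that we know is due to Rosier and
Zhang.

\begin{thmB}[\cite{RZ}]
Let $u$ solve \eqref{bbm} on $\T$, with $\int_\T u(0,x)\,dx\ge0$ and
$\norm{u(0)}_{L^\infty}<3$. If $u$ vanishes on a nonempty open set, then
$u\equiv0$.
\end{thmB}

They left open whether the two conditions on $u(0)$ can be dropped, even for
small data, and derived weak stabilization results conditionally on a positive
answer. Other criteria, which rely on sign conditions for the flux, appear in
\cite{dSF,HP}.

For the Camassa--Holm equation, decay faster than $e^{-x}$ at two times
implies triviality \cite{HMPZ}, because the nonlocal flux there is positive.
The flux $u+u^2/2$ changes sign, and the same statement is false for
\eqref{bbm}. Indeed, for every $\beta>1$ there is a left-moving solitary wave
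\begin{equation}\label{sol}
u=-\frac{3\beta^2}{\beta^2-1}\,
\sech^2\Big(\frac\beta2\Big(x+\frac{t}{\beta^2-1}\Big)\Big),
\end{equation}
which decays like $e^{-\beta|x|}$ at all times. We know of no earlier two-time
theorem for \eqref{bbm} without a sign condition, even for compactly supported
states.

\subsection{Main results and their sharpness}

\begin{thm}[Unique continuation from two times]\label{main1}
For every $\e\in(0,1]$ there is $c_\e>0$ with the following property. Let $u$
solve \eqref{bbm} on $\R$, and suppose that
\begin{equation}\label{decay}
e^{\lambda x}u(t_0),\ e^{\lambda x}u(t_1)\in H^1(\R)
\quad\text{for some }t_0<t_1 .
\end{equation}
If $\lambda\ge1+\e$ and $\norm{u}_{H^1}^2\le c_\e\lambda$, then $u\equiv0$.

In particular, a solution of any size is trivial if it satisfies
\eqref{decay} for every $\lambda>0$, for instance if it vanishes on a right
half-line at two times.
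\end{thm}

\begin{thm}[Unique continuation from an open set]\label{main2}
Let $u$ solve \eqref{gbbm} on $\R$ or on $\T$. If $u$ vanishes on a nonempty
open subset of space-time, then $u\equiv0$.
\end{thm}

\begin{cor}[Weak stabilization]\label{stab}
Let $a\in C(\T)$ with $a\ge0$ and $a\not\equiv0$. For every datum in
$H^1(\T)$, the solution of
\[
u_t-u_{txx}+u_x+uu_x+a(x)u=0
\]
tends to $0$ uniformly on $\T$, and weakly in $H^1(\T)$, as $t\to+\infty$.
\end{cor}

Neither condition on $\lambda$ in Theorem \ref{main1} can be removed.

\begin{prop}[Sharpness]\label{sharp}
\textup{(i)} There are nonzero solutions of \eqref{bbm}, with arbitrarily
small $H^1$ norm, that satisfy \eqref{decay} with $\lambda=1$.

\textup{(ii)} For every $\lambda\ge1$ there is a nonzero solution of
\eqref{bbm} with $\norm{u}_{H^1}^2\le40\lambda$ and
$e^{\lambda|x|}u(t)\in H^1$ for all $t$.
\end{prop}

\begin{rmk}[Discussion of the assumptions]\leavevmode
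\begin{enumerate}
\item Condition \eqref{decay} restricts $u$ only as $x\to+\infty$. The
symmetry $(t,x)\mapsto(-t,-x)$ gives the same result at $-\infty$. The
threshold does not depend on $t_1-t_0$.
\item Let $\lambda_*(m)$ be the supremum of the rates $\lambda$ in
\eqref{decay} among nonzero solutions with $\norm{u}_{H^1}\le m$. Theorem
\ref{main1} and Proposition \ref{sharp} show that $\lambda_*(m)$ is comparable
to $1+m^2$ and that $\lambda_*(m)\to1$ as $m\to0$. We do not determine the
best constant for large $m$.
\item Some regularity is needed. As is well known, $-2$ times the indicator
function of a bounded interval is a stationary weak solution of \eqref{bbm}.
It belongs to $H^s$ for every $s<1/2$.
\item Our theorems concern one solution. We make no claim about the difference
of two solutions.
\end{enumerate}
\end{rmk}

\subsection{Outline of and challenges in the proof}
The proof of Theorem \ref{main1} has four steps, arranged as in \cite{LY}.

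\begin{enumerate}
\item \emph{Persistence of decay.} The conjugated symbol $z/(z^2-1)$ has a
pole at the rate $z=1$, and the flow generally destroys faster decay at once.
We perform the sign splitting of \cite{KPV,LY} in a complex neighborhood of
the pole. It shows that the singularity is removable for $t_0\le t\le t_1$,
and analyticity in time extends this to all $t\in\R$.

\item \emph{A monotonicity inequality.} In place of a Carleman estimate, we
show that the quotient of the exponentially weighted Hamiltonian and the
exponentially weighted $H^1$ energy increases backward in time, as long as it
stays below a level close to its maximum.

\item \emph{Lower bounds.} An uncertainty principle forces the quotient to
reach that level. It follows that $\norm{e^{\mu x}u(t)}_{L^2}$ grows, as
$t\to-\infty$, at a rate close to $\mu/(\mu^2-1)$.

\item \emph{A contradiction.} Interpolation between the conserved norm and a
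stronger weight gives a strictly smaller rate.
\end{enumerate}

The main difficulty is in the second step. The linear gain measures only the
spread of the spectrum around a frequency $\pm\kappa$, and $\kappa$ may be
arbitrarily large. The cubic terms must be absorbed by this small gain,
uniformly in $\kappa$ and with no smallness of $\norm{u}_{L^\infty}$. Lemma
\ref{nonres} does this. The waves \eqref{sol}, for which the quotient is
constant, show that its smallness parameter $\norm{u_x}_{L^2}^2/\mu$ has the
right scaling.

Monotone quotients go back to Agmon and Nirenberg \cite{AN}. Weighted versions
of the two conserved quantities of BBM, with bounded weights, have been used in
the study of long-time behavior \cite{EM,KM}. The combination of time
analyticity with a limiting argument at infinite time, which we use for
Theorem \ref{main2} and Corollary \ref{stab}, comes from \cite{RZ}. The new
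point there is that the weighted Hamiltonian is monotone once the rate of the
weight exceeds $1$.

\subsection{Organization of the paper}
Section \ref{s2} fixes notation and recalls the flow. Section \ref{s3} proves
persistence of decay. Section \ref{s4} estimates the nonlinearity, and Section
\ref{s5} contains the monotonicity inequality. The lower bound is in Section
\ref{s6}, and the results stated above are proved in Section \ref{s7}.

\section{Preliminaries}\label{s2}

\subsection{Notations}
We write $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ for the norm and inner product
of $L^2$, and $\norm{v}_{H^1}^2=\norm{v}^2+\norm{v'}^2$. The Fourier transform
is $\widehat v(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}v\,dx$. A symbol and its
Fourier multiplier are denoted by the same letter. We write $A\lesssim B$ for
$A\le CB$, and $A\approx B$ if also $B\lesssim A$. The dependence of $C$ is
specified where needed. Set
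\[
X_\mu=\{v: e^{\mu x}v\in H^1(\R)\},\qquad
j(z)=\frac{z}{z^2-1}=\frac12\Big(\frac1{z-1}+\frac1{z+1}\Big).
\]
Multiplication is continuous from $X_\mu\times X_\nu$ to $X_{\mu+\nu}$, and
$H^1\cap X_\nu\subset X_\mu$ for $0\le\mu\le\nu$.

\subsection{The flow}
Equation \eqref{gbbm} is equivalent to
\begin{equation}\label{up}
u_t=-p_x,\qquad p-p_{xx}=f(u),\qquad p(t)\in H^3 .
\end{equation}

\begin{lem}\label{flow}
Each $u_0\in H^1$ generates a unique solution of \eqref{gbbm}. It is real
analytic in $t\in\R$ with values in $H^1$, and its $H^1$ norm is constant. On
the line, if moreover $u_0\in X_\mu$ with $0\le\mu<1$, then $u$ is real
analytic with values in $H^1\cap X_\mu$.
\end{lem}

\begin{proof}
The map $u\mapsto-\partial_x(1-\partial_x^2)^{-1}f(u)$ is a continuous
polynomial on $H^1$, so there is a unique local solution and it is analytic in
$t$. It is global because
$\frac12\frac{d}{dt}\norm{u}_{H^1}^2=-\int u\,\partial_xf(u)\,dx=0$.

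On the line, $-\partial_x(1-\partial_x^2)^{-1}$ is convolution with
$\frac12\operatorname{sgn}(x)e^{-|x|}$, which is bounded on $X_\mu$ for
$\mu<1$. Hence the same local theory holds in $H^1\cap X_\mu$. Since
$\norm{f(u)}_{X_\mu}\le C(\norm{u}_{H^1})\norm{u}_{X_\mu}$, Gronwall's
inequality prevents blow-up in that space.
\end{proof}

\section{Linear exponential decay estimate}\label{s3}

In this section, decay at two times is shown to hold at all times. No size
condition is needed.

\begin{lem}\label{persist}
Let $u$ solve \eqref{bbm} on $\R$ and satisfy \eqref{decay} with $\lambda>1$.
For $1<\mu<\lambda$ put
\[
w=e^{\mu x}u,\qquad g=\tfrac12e^{\mu x}u^2 .
\]
Then $w\in C^1(\R;H^1)$ and
\begin{equation}\label{weq}
\partial_t\widehat w=-j(\mu-i\xi)\,(\widehat w+\widehat g).
\end{equation}
\end{lem}

\begin{rmk}[A formal proof]
Without the nonlinear term, the Laplace transform of $u$ would satisfy
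$U(t_1,z)=e^{-(t_1-t_0)j(z)}U(t_0,z)$. Both transforms are holomorphic at
$z=1$ and the exponential has an essential singularity there, so $u$ would
vanish. By \eqref{sol} this conclusion fails for \eqref{bbm}. What survives is
that, at each $z$ near $1$, one of the two time directions is stable.
\end{rmk}

\begin{proof}[Proof of Lemma \ref{persist}]
Let $\lambda^*$ be the supremum of the $\mu\le\lambda$ for which
$u\in C(\R;X_\mu)$. Lemma \ref{flow} gives $\lambda^*\ge1$. Put
$\nu=\min(\lambda,2\lambda^*)>1$ and $\Sigma=\{0<\re z<\nu\}$. Then
$u^2\in C(\R;X_\mu)$ for $0\le\mu<\nu$.

\smallskip\noindent\textbf{Step 1: Continuation past the pole.}
Define
\[
U(t,z)=\frac1{\sqrt{2\pi}}\int e^{zx}u\,dx,\qquad
N(t,z)=\frac1{2\sqrt{2\pi}}\int e^{zx}u^2\,dx .
\]
The functions $N(t,\cdot)$, $U(t_0,\cdot)$ and $U(t_1,\cdot)$ are holomorphic
in $\Sigma$. For $0<\re z<1$, the function $U(t,\cdot)$ is holomorphic for
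every $t$, and \eqref{up} gives
\begin{equation}\label{Ueq}
\partial_tU=-j\,(U+N).
\end{equation}
Hence, for $k=0$ and for $k=1$,
\begin{equation}\label{duh}
U(t,z)=e^{-(t-t_k)j(z)}U(t_k,z)-\int_{t_k}^te^{-(t-s)j(z)}j(z)N(s,z)\,ds .
\end{equation}
The two right-hand sides are holomorphic in the connected set
$\Sigma\setminus\{1\}$, so they agree there. We use them to extend $U$. The
extension still satisfies \eqref{Ueq}.

\smallskip\noindent\textbf{Step 2: The sign splitting.}
Let $t_0\le t\le t_1$ and let $z\ne1$ be close to $1$. If $\re j(z)\ge0$ we use
\eqref{duh} with $k=0$, and otherwise with $k=1$. In both cases all the
exponentials have modulus at most $1$. Therefore
\[
|U(t,z)|\le C(1+|j(z)|)\le C|z-1|^{-1}.
\]
Let $c_n(t)$ be the coefficient of $(z-1)^{-n}$ in the Laurent series of
$U(t,\cdot)$ at $1$. We have shown that $c_n=0$ on $[t_0,t_1]$ for $n\ge2$.
The coefficient of $(z-1)^{-2}$ in \eqref{Ueq} now gives $0=c_2'=-c_1/2$, so
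$c_1=0$ on $[t_0,t_1]$ as well.

By Lemma \ref{flow} with $\mu=3/4$, the function $u^2$ is real analytic in $t$
with values in $H^1\cap X_{3/2}$. By \eqref{duh}, $U$ is then real analytic in
$t\in\R$ with values in the continuous functions on a small circle around $1$.
So each $c_n$ is real analytic, and it vanishes identically when $n\ge1$. Thus
$U(t,\cdot)$ is holomorphic in $\Sigma$ for every $t\in\R$.

\smallskip\noindent\textbf{Step 3: Return to physical space.}
Fix $t$. Outside a small disc around $1$ the function $j$ is bounded on
$\Sigma$, so \eqref{duh} gives
\[
|U(t,z)|\le C|U(t_0,z)|+C\Big|\int_{t_0}^t|N(s,z)|\,ds\Big| .
\]
Inside the disc, $U(t,\cdot)$ is bounded. Hence the norms
$\norm{U(t,\mu-i\,\cdot)}$ are locally bounded for $\mu\in(0,\nu)$. By the
Paley--Wiener theorem for a strip, a single function $v$ satisfies
$\widehat{e^{\mu x}v}(\xi)=U(t,\mu-i\xi)$ for all these $\mu$. Taking $\mu<1$
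shows that $v=u(t)$.

For $1<\mu<\nu$, the symbol $j(\mu-i\xi)$ is bounded, $w(t_0)\in H^1$, and
$g\in C(\R;H^1)$. So \eqref{duh} shows that $w\in C^1(\R;H^1)$ and that
\eqref{weq} holds. In particular $\lambda^*\ge\nu=\min(\lambda,2\lambda^*)$,
which forces $\lambda^*=\nu=\lambda$.
\end{proof}

\section{Estimates for the nonlinearity}\label{s4}

\subsection{A weighted product estimate}

\begin{lem}\label{prod}
Let $\gamma\ne0$ be real, and let $v$ be complex-valued with $v'\in L^2$ and
$e^{\gamma x}v\in L^2$. Then
\[
\norm{e^{\gamma x}|v|^2}\le(2/|\gamma|)^{1/2}\norm{v'}\,\norm{e^{\gamma x}v}.
\]
\end{lem}

\begin{proof}
By scaling and reflection we may take $\gamma=1$. Since $v\in H^1(0,\infty)$,
\[
e^x|v(x)|^2\le2\int_x^\infty e^{x-s}\,e^s|v(s)||v'(s)|\,ds .
\]
The kernel $e^x\mathbf 1_{x<0}$ has $L^2$ norm $2^{-1/2}$, and
$\norm{e^xvv'}_{L^1}\le\norm{e^xv}\norm{v'}$. Young's inequality finishes the
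proof.
\end{proof}

\subsection{A nonresonance estimate}
For $\kappa>0$ let
\[
S(\xi)=S_\kappa(\xi)=\Big|\frac{|\xi|}\kappa-1\Big| .
\]
The quantity $\norm{Sw}$ measures how far the spectrum of $w$ is from
$\{\pm\kappa\}$. If $w=e^{\mu x}u$ and $g=\frac12e^{\mu x}u^2$ with $u$ real
and $u,w\in H^1$, then an integration by parts gives
\begin{equation}\label{ibp}
\ip{w',g}=\frac12\int e^{-\mu x}w^2w'\,dx=\frac\mu3\ip{w,g}.
\end{equation}

\begin{lem}\label{nonres}
Let $\mu>0$, $0<\eta\le1$ and $\kappa\ge\eta\mu$. Let $u\in H^1\cap X_\mu$ be
real with $\norm{u'}\le\delta\sqrt\mu$, and let $w,g$ be as above. Let $M$ be a
symbol with $M(-\xi)=\overline{M(\xi)}$ and
\begin{equation}\label{Mcond}
|M(\xi)|\le A,\qquad |M(\xi)-M(\kappa)|\le A\,S(\xi)\qquad(\xi\ge0).
\end{equation}
Then
\[
|\ip{Mw,g}|\le C_\eta A\,\delta\,\norm{Sw}^2 .
\]
\end{lem}

\begin{proof}
After rescaling $x$ we may assume that $\mu=1$. Then $\kappa\ge\eta$ and
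$\norm{u'}\le\delta$. Implicit constants depend only on $\eta$.

\smallskip\noindent\textbf{Step 1: Extracting an envelope.}
Fix a complex-valued $\Theta\in C_c^\infty((-1,1))$ such that
$\sigma(s)=\int\Theta(x)e^{-isx}dx$ satisfies $\sigma(1)=1$ and
$\sigma(-1)=0$. With $\Theta_\kappa(x)=\kappa\Theta(\kappa x)$, define
\[
W=\frac{\Theta_\kappa*(w'-w)}{i\kappa-1},\qquad b=e^{-i\kappa x}W,\qquad
w_1=W+\overline W,\qquad w_2=w-w_1 .
\]
Then $\widehat W(\xi)=m(\xi/\kappa)\widehat w(\xi)$, where
\[
m(s)=\Big(1+\frac{i\kappa}{i\kappa-1}(s-1)\Big)\sigma(s).
\]
The function $m$ is Schwartz uniformly in $\kappa$, with $m(1)=1$ and
$m(-1)=0$. Therefore
\[
|(s-1)m(s)|+\big|1-m(s)-\overline{m(-s)}\big|\lesssim\big||s|-1\big| ,
\]
and Plancherel's theorem gives
\begin{equation}\label{env1}
\norm{b'}\lesssim\kappa\norm{Sw},\qquad \norm{w_2}\lesssim\norm{Sw}.
\end{equation}
Since $w'-w=e^xu'$, the function $V=e^{-x}W$ equals
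$(i\kappa-1)^{-1}(e^{-x}\Theta_\kappa)*u'$. On the support of $\Theta_\kappa$
we have $|x|\le1/\eta$. So Young's inequality gives
\begin{equation}\label{env2}
\norm{V}\lesssim\delta/\kappa,\qquad \norm{V'}\lesssim\delta .
\end{equation}

\smallskip\noindent\textbf{Step 2: The quadratic term.}
Apply Lemma \ref{prod} to $b$ with $\gamma=-1$. By \eqref{env1} and
\eqref{env2},
\begin{equation}\label{q1}
\norm{e^{-x}|b|^2}\lesssim\norm{b'}\,\norm{V}\lesssim\delta\norm{Sw}.
\end{equation}
Next apply it with $\gamma=1$ to $e^{-x}w_2=u-V-\overline V$, whose derivative
has norm $\lesssim\delta$. This gives
\begin{equation}\label{q2}
\norm{e^{-x}w_2^2}\lesssim\delta\norm{w_2}\lesssim\delta\norm{Sw}.
\end{equation}
As $|w_1|\le2|b|$ and $g=\frac12e^{-x}w^2$, we conclude that
\begin{equation}\label{q3}
\norm{g}\lesssim\delta\norm{Sw}.
\end{equation}

\smallskip\noindent\textbf{Step 3: The cubic term.}
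We have $|w^3-w_1^3|\lesssim|w_2|(|b|^2+w_2^2)$. So \eqref{env1}, \eqref{q1}
and \eqref{q2} give
\[
\int e^{-x}|w^3-w_1^3|\,dx\lesssim\delta\norm{Sw}^2 .
\]
The remaining part is oscillatory:
\[
\int e^{-x}w_1^3\,dx=2\re\int e^{(3i\kappa-1)x}b^3\,dx
+6\re\int e^{(i\kappa-1)x}b^2\overline b\,dx .
\]
We integrate by parts once. There are no boundary terms, because
$e^{-x}|b|^3=|V||W|^2$ and $V,W\in H^1$. The result is bounded by
$C\kappa^{-1}\norm{e^{-x}|b|^2}\norm{b'}\lesssim\delta\norm{Sw}^2$. Hence
\begin{equation}\label{q4}
|\ip{w,g}|\lesssim\delta\norm{Sw}^2 .
\end{equation}

\smallskip\noindent\textbf{Step 4: A general symbol.}
Write $M(\kappa)=\alpha_1+i\alpha_2$ with $\alpha_1,\alpha_2$ real, and
$M(\xi)=\alpha_1+i\alpha_2\xi/\kappa+M_0(\xi)$. By \eqref{Mcond} and the
symmetry of $M$, we have $|M_0|\le2AS$ on $\R$. By \eqref{ibp},
\[
\ip{Mw,g}=\Big(\alpha_1+\frac{\alpha_2}{3\kappa}\Big)\ip{w,g}+\ip{M_0w,g}.
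\]
Now use \eqref{q3} and \eqref{q4}.
\end{proof}

\section{A monotonicity inequality}\label{s5}

In this section and the next, $u\not\equiv0$ solves \eqref{bbm} on $\R$ and
satisfies \eqref{decay}. We fix $\e\in(0,1]$ and consider $\mu$ and $\delta$
such that
\begin{equation}\label{stand}
1+\frac\e2\le\mu<\lambda,\qquad
\mu^{-1/2}\norm{u}_{H^1}\le\delta\le\frac12 .
\end{equation}
We run time backward: $\tau=-t$, and a dot denotes $d/d\tau$. The functions $w$
and $g$ are those of Lemma \ref{persist}. By conservation of the $H^1$ norm,
$w(\tau)\ne0$ for every $\tau$. By Lemma \ref{prod},
\begin{equation}\label{gw}
\norm{g}\le\delta\norm{w}.
\end{equation}

\subsection{The conjugated symbol}
Put $z=\mu-i\xi$ and regard $j=j(z)$ as a symbol in $\xi$. Then \eqref{weq}
reads $\dot w=j(w+g)$. The symmetric part of $j$ is
\[
r(\xi)=\re j=\frac12\sum_\pm\frac{\mu\pm1}{(\mu\pm1)^2+\xi^2},\qquad
0<r(\xi)\le r(0)=\frac\mu{\mu^2-1}.
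\]
By \eqref{stand}, $\mu\pm1\approx\mu$ and $|z\pm1|\approx|z|$, with constants
depending only on $\e$. With the same dependence,
\begin{equation}\label{symb}
|j|\lesssim\frac1\mu,\qquad r\approx\frac\mu{|z|^2},\qquad
\frac{r(\xi)-r(\kappa)}{\kappa^2-\xi^2}\approx
\frac{\mu}{|z|^2(\mu^2+\kappa^2)}\quad(\kappa\ge0,\ |\xi|\ne\kappa).
\end{equation}
From \eqref{gw} and \eqref{symb} we obtain
\begin{equation}\label{rate}
\Big|\frac d{d\tau}\log\norm{w}-\frac{\ip{rw,w}}{\norm{w}^2}\Big|
\le\frac{C_\e\delta}\mu .
\end{equation}

\subsection{The quotient}
Define
\begin{align*}
E&=\int e^{2\mu x}\Big(\frac{u^2}2+\frac{u^3}6\Big)dx
=\frac12\norm{w}^2+\frac13\ip{w,g},\\
I&=\frac12\int e^{2\mu x}(u^2+u_x^2)\,dx=\frac12\ip{(1+|z|^2)w,w},
\end{align*}
and $q=E/I$. These are $C^1$ functions of $\tau$. By \eqref{gw},
\begin{equation}\label{Ew}
0<(1-\delta)\norm{w}^2\le2E\le(1+\delta)\norm{w}^2 .
\end{equation}

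\begin{lem}\label{mono}
For $0<\eta\le1$ there are $c>0$ and $\delta_1\in(0,1/2]$, depending only on
$\e$ and $\eta$, such that the following holds when $\delta\le\delta_1$. If, at
some time,
\[
q=\frac1{1+\mu^2+\kappa^2}\quad\text{with }\kappa\ge\eta\mu,
\]
then at that time
\[
\dot q\ge c\,\mu q^2\,\frac{\norm{S_\kappa w}^2}{\norm{w}^2}.
\]
\end{lem}

\begin{proof}
Implicit constants depend only on $\e$ and $\eta$. Put $r_0=r(\kappa)$ and
$S=S_\kappa$. Since $\kappa\ge\eta\mu$ and $\mu>1$,
\begin{equation}\label{sizes}
q\approx\kappa^{-2},\qquad r_0\approx\mu q,\qquad |z|^2\lesssim\kappa^2+\xi^2 .
\end{equation}

\smallskip\noindent\textbf{Step 1: The two derivatives.}
We have $\dot E=\ip{w+g,\dot w}=\ip{r(w+g),w+g}$. Let
$\widetilde r=\min(r,Kr_0)$, where $K\ge2$ is chosen in Step 2. Replacing $r$
by $\widetilde r$ and dropping $\ip{\widetilde rg,g}\ge0$, we get
\begin{equation}\label{Edot}
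\dot E-2r_0E\ge\ip{(\widetilde r-r_0)w,w}
+\ip{(2\widetilde r-\tfrac23r_0)w,g}.
\end{equation}
Next, $\dot I=\ip{(1+|z|^2)\overline j\,w,w+g}$, and
\[
(1+|z|^2)\,\overline j=z+\frac{2\mu}{\overline z^{\,2}-1}.
\]
The multiplier $z$ is the operator $\mu-\partial_x$. So \eqref{ibp} gives
$\ip{zw,g}=\frac23\mu\ip{w,g}$, and
\begin{equation}\label{Idot}
\dot I-2r_0I=\ip{(1+|z|^2)(r-r_0)w,w}
+\mu\Big\langle\Big(\frac23+\frac2{\overline z^{\,2}-1}\Big)w,g\Big\rangle .
\end{equation}
Since $E=qI$, we have $I\dot q=(\dot E-2r_0E)-q(\dot I-2r_0I)$. By
\eqref{Edot} and \eqref{Idot},
\begin{equation}\label{qdot}
I\dot q\ge\ip{Qw,w}+\mu q\ip{Mw,g},
\end{equation}
where
\[
Q=\widetilde r-r_0-q(1+|z|^2)(r-r_0),\qquad
M=\frac{2\widetilde r-\frac23r_0}{\mu q}-\frac23-\frac2{\overline z^{\,2}-1}.
\]

\smallskip\noindent\textbf{Step 2: The quadratic part.}
We claim that $Q\gtrsim\mu qS^2$. Note that
$1-q(1+|z|^2)=q(\kappa^2-\xi^2)$. Where $r\le Kr_0$, it follows from
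\eqref{symb} and \eqref{sizes} that
\[
Q=q(\kappa^2-\xi^2)(r-r_0)\gtrsim
\mu q\,\frac{(\kappa^2-\xi^2)^2}{\kappa^2(\kappa^2+\xi^2)}\ge\mu qS^2 .
\]
Where $r>Kr_0$, we have $|\xi|<\kappa$ and so $S\le1$. There
\[
Q\ge(K-1)r_0-q(1+|z|^2)r\ge(K-1-C)r_0 ,
\]
because $(1+|z|^2)r\lesssim\mu$. Choosing $K=C+2$ gives
$Q\ge r_0\gtrsim\mu qS^2$.

\smallskip\noindent\textbf{Step 3: The cubic part.}
We check \eqref{Mcond} with $A\lesssim1$. The symbol $M$ is bounded, since
$\widetilde r\lesssim\mu q$ and $|z^2-1|\approx|z|^2\ge1$. For $\xi\ge0$
outside $[\kappa/2,2\kappa]$ we have $S\ge1/2$, so boundedness gives the second
condition. On $[\kappa/2,2\kappa]$ we have
\[
|r'|\lesssim\frac\mu{\kappa^3}\approx\frac{\mu q}\kappa,\qquad
\Big|\partial_\xi\frac1{\overline z^{\,2}-1}\Big|\lesssim\frac1{|z|^3}
\lesssim\frac1\kappa .
\]
So $M$ is Lipschitz there with constant $\lesssim1/\kappa$, as required. Lemma
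\ref{nonres} now gives $|\ip{Mw,g}|\lesssim\delta\norm{Sw}^2$.

For $\delta_1$ small enough, \eqref{qdot} becomes
$I\dot q\gtrsim\mu q\norm{Sw}^2$. Finally $I=E/q\le\norm{w}^2/q$ by
\eqref{Ew}.
\end{proof}

\section{Lower bound estimates}\label{s6}

We now let $\mu$ vary, and write $w_\mu=e^{\mu x}u$ and $q_\mu$ for the
corresponding function and quotient.

\begin{lem}[Lower bounds]\label{lower}
Let $1+\e/2\le\mu_1<\mu_2<\mu_3<\lambda$ and $0<\eta\le1$. Suppose that
$\mu_1^{-1/2}\norm{u}_{H^1}\le\delta\le\delta_1(\e,\eta)$. Then there is
$\mu\in[\mu_1,\mu_2]$ such that
\begin{equation}\label{low}
\liminf_{\tau\to+\infty}\frac1\tau\log\norm{w_\mu(\tau)}\ge
\frac\mu{\mu^2-1}-\frac{C_\e(\eta^2+\delta)}\mu ,
\end{equation}
where $C_\e$ depends only on $\e$.
\end{lem}

\begin{proof}
Put $q_\mu^*=(1+\mu^2+\eta^2\mu^2)^{-1}$. Lemma \ref{mono} applies whenever
$q_\mu\le q_\mu^*$. In Steps 1 and 2 we assume, aiming at a contradiction,
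that
\begin{equation}\label{contra}
q_\mu(\tau)<q_\mu^*\quad\text{for all }\tau\ge0\text{ and all }
\mu\in[\mu_1,\mu_2].
\end{equation}
The constants in these two steps may depend on $u$ and on all the parameters,
but not on $\tau$.

\smallskip\noindent\textbf{Step 1: An uncertainty principle.}
Let $\overline x$ and $L^2=L_\mu(\tau)^2$ be the mean and the variance of the
probability density $w_\mu^2/\norm{w_\mu}^2$. The function $L$ is positive,
finite and continuous in $(\mu,\tau)$, because
$u\in C(\R;H^1\cap X_{\mu_3})$. The function
$\phi(\xi)=e^{i\overline x\xi}\widehat w_\mu(\xi)$ satisfies
\[
\norm{\phi}_{L^\infty}^2\le\norm{\phi}\norm{\phi'}=L\norm{w_\mu}^2 .
\]
For any $\kappa>0$, the set $\{\xi:||\xi|-\kappa|\le1/(8L)\}$ has measure at
most $1/(2L)$. So it carries at most half of $\norm{\phi}^2$, and
\begin{equation}\label{unc}
\norm{S_\kappa w_\mu}^2\ge\frac{\norm{w_\mu}^2}{128\,\kappa^2L^2}.
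\end{equation}
By \eqref{contra} and Lemma \ref{mono}, $q_\mu$ is nondecreasing on
$[0,\infty)$. Hence $q_\mu(\tau)\ge q_\mu(0)>0$, and the frequency $\kappa$ of
that lemma stays bounded. Lemma \ref{mono} and \eqref{unc} then give
$\dot q_\mu\ge c_\mu L_\mu^{-2}$ for some $c_\mu>0$. Since $q_\mu$ is bounded,
\begin{equation}\label{finite}
\int_0^\infty\frac{d\tau}{L_\mu(\tau)^2}<\infty\qquad
\text{for every }\mu\in[\mu_1,\mu_2].
\end{equation}

\smallskip\noindent\textbf{Step 2: The variance grows at most linearly.}
The function $h(\mu)=\log\norm{w_\mu(\tau)}^2$ is convex on $[0,\mu_3]$, and
$h''=4L_\mu^2$. We have $h(0)\le C$ by conservation, and
$|h(\mu_k)|\le C(1+\tau)$ for $k=1,2,3$ by \eqref{rate}. By convexity,
\[
4\int_{\mu_1}^{\mu_2}L_\mu^2\,d\mu=h'(\mu_2)-h'(\mu_1)
\le\frac{h(\mu_3)-h(\mu_2)}{\mu_3-\mu_2}-\frac{h(\mu_1)-h(0)}{\mu_1}
\le C(1+\tau).
\]
By \eqref{finite}, there is a set $\mathcal M\subset[\mu_1,\mu_2]$ of positive
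measure on which the integral in \eqref{finite} is uniformly bounded. The
Cauchy--Schwarz inequality gives
\[
\int_{\mathcal M}L_\mu(\tau)^{-2}\,d\mu\ge\frac{|\mathcal M|^2}{C(1+\tau)} .
\]
The right-hand side is not integrable in $\tau$, while the left-hand side is,
by Tonelli's theorem. So \eqref{contra} is false.

\smallskip\noindent\textbf{Step 3: The growth rate.}
There are therefore $\mu\in[\mu_1,\mu_2]$ and $\tau_0\ge0$ with
$q_\mu(\tau_0)\ge q_\mu^*$. Since $\dot q_\mu\ge0$ whenever
$q_\mu\le q_\mu^*$, we have $q_\mu\ge q_\mu^*$ for all $\tau\ge\tau_0$. For
these times, \eqref{Ew} gives
\[
(1+\mu^2)\norm{w_\mu}^2+\norm{\partial_xw_\mu}^2=2I
\le(1+\delta)(1+\mu^2+\eta^2\mu^2)\norm{w_\mu}^2 .
\]
Thus $\norm{\partial_xw_\mu}^2\le(\eta^2+3\delta)\mu^2\norm{w_\mu}^2$. Taking
$\kappa=0$ in \eqref{symb} shows that $r(\xi)\ge r(0)-C_\e\xi^2/\mu^3$. Hence
\[
\frac{\ip{rw_\mu,w_\mu}}{\norm{w_\mu}^2}\ge
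\frac\mu{\mu^2-1}-\frac{C_\e(\eta^2+3\delta)}\mu ,
\]
and \eqref{low} follows from \eqref{rate}.
\end{proof}

\section{Proof of main theorems}\label{s7}

\subsection{Proof of Theorem \ref{main1}}
Suppose that $u\not\equiv0$. Set
\[
\mu_1=\Big(1-\frac\e4\Big)\lambda,\qquad
\mu_2=\Big(1-\frac\e6\Big)\lambda,\qquad
\mu_3=\Big(1-\frac\e{12}\Big)\lambda .
\]
Then $\mu_1\ge1+\e/2$ and $\mu_1\ge3\lambda/4$. Let $\eta\in(0,1]$ and
$0<\delta\le\delta_1(\e,\eta)$ be chosen below, depending only on $\e$, and put
$c_\e=3\delta^2/4$. Then $\mu_1^{-1/2}\norm{u}_{H^1}\le\delta$, so Lemma
\ref{lower} provides $\mu\in[\mu_1,\mu_2]$ satisfying \eqref{low}.

On the other hand, H\"older's inequality gives
\[
\norm{w_\mu}\le\norm{u}^{1-\mu/\mu_3}\norm{w_{\mu_3}}^{\mu/\mu_3}.
\]
The first factor is bounded in time. We estimate the second by \eqref{rate} and
$r\le r(0)$, which yields
\[
\limsup_{\tau\to+\infty}\frac1\tau\log\norm{w_\mu(\tau)}\le
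\frac\mu{\mu_3^2-1}+\frac{C_\e\delta}\lambda .
\]
Comparing this with \eqref{low} and dividing by $\mu$, we obtain
\[
\frac\e{12\lambda^2}\le\frac{\mu_3^2-\mu_2^2}{\lambda^4}
\le\frac1{\mu^2-1}-\frac1{\mu_3^2-1}\le\frac{C_\e(\eta^2+\delta)}{\lambda^2},
\]
with $C_\e$ depending only on $\e$. Choose first $\eta$ and then $\delta$ so
that $C_\e(\eta^2+\delta)<\e/12$. This is a contradiction, so $u\equiv0$.

The last assertion of the theorem follows by taking $\e=1$ and $\lambda$
large. \qed

\subsection{Proof of Theorem \ref{main2}}
For \eqref{bbm}, the theorem follows from Theorem \ref{main1} and the
truncation below. We give a direct argument, which covers every $f$.

By analyticity in time, there is an interval $(x_0,x_1)$ on which $u$ vanishes
for all $t\in\R$. By \eqref{up}, on this interval $p_x=0$, and then
$p=f(u)+p_{xx}=0$. On the line, multiply $u$ and $p$ by the indicator function
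of $(-\infty,x_0]$. On the circle, lift them to periodic functions and multiply
by the indicator function of $[x_1-2\pi,x_0]$. In both cases we obtain
functions $v\in C^1(\R;H^1(\R))$ and $\widetilde p\in C(\R;H^3(\R))$, supported
in $x\le x_0$, such that
\[
v_t=-\widetilde p_x,\qquad \widetilde p-\widetilde p_{xx}=f(v),\qquad
\sup_t\norm{v(t)}_{H^1}<\infty .
\]
Let $G'=f$ with $G(0)=0$. Put $\mathcal E(t)=\int e^{4x}G(v)\,dx$ and
$P=e^{2x}\widetilde p$. The function $\mathcal E$ is bounded, and
\[
\mathcal E'=-\int e^{4x}(\widetilde p-\widetilde p_{xx})\widetilde p_x\,dx
=2\int e^{4x}(\widetilde p^{\,2}-\widetilde p_x^{\,2})\,dx
=-6\norm{P}^2-2\norm{P_x}^2 .
\]
Hence $\int_\R\norm{P}^2dt<\infty$, and there are sequences
$t_n^\pm\to\pm\infty$ along which $\norm{P}\to0$. After passing to
subsequences, $v(t_n^\pm)$ converges locally uniformly to a continuous function
$v_\pm$.

Since $f(v)=\widetilde p-\widetilde p_{xx}$ tends to $0$ in distributions along
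these sequences, $f(v_\pm)=0$. The polynomial $f$ has finitely many zeros and
$v_\pm=0$ for $x>x_0$, so $v_\pm\equiv0$. By dominated convergence,
$\mathcal E(t_n^\pm)\to0$. As $\mathcal E$ is monotone, it vanishes
identically. Thus $P\equiv0$ and $f(v)\equiv0$, and continuity again gives
$v\equiv0$.

On the circle this means that $u\equiv0$. On the line it gives $u=0$ for
$x<x_1$, and the symmetry $(t,x)\mapsto(-t,-x)$ gives $u=0$ for $x>x_0$. \qed

\subsection{Proof of Corollary \ref{stab}}
With $f(u)=u+u^2/2$, the equation is the differential equation
\[
u_t=-(1-\partial_x^2)^{-1}(\partial_xf(u)+au)
\]
in $H^1(\T)$, and $\frac d{dt}\norm{u}_{H^1}^2=-2\int au^2\,dx$. So the
solution exists for all $t\ge0$, both $u$ and $u_t$ are bounded in $H^1$, and
$\int_0^\infty\!\int au^2\,dx\,dt<\infty$.

Let $t_n\to+\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of
$u(t_n+t,x)$ converges uniformly on $[0,1]\times\T$ to a function $v$, with
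$v(0)\in H^1$ and $av=0$. Passing to the limit in the equation gives
\[
v(t)=v(0)-\int_0^t\partial_x(1-\partial_x^2)^{-1}f(v(s))\,ds .
\]
So $v\in C^1([0,1];H^1)$ is the restriction of a solution of \eqref{bbm}. It
vanishes on $(0,1)\times\{a>0\}$, and Theorem \ref{main2} gives $v\equiv0$.
Hence $u(t)\to0$ uniformly. Weak convergence follows from the $H^1$ bound. \qed

\subsection{Proof of Proposition \ref{sharp}}
(i) Take any nonzero $u(0)\in C_c^\infty(\R)$, as small as we like, and fix
$t<0$. For $1/2\le\re z<1$, equation \eqref{Ueq} holds and $\re j(z)\le1/2$.
Duhamel's formula and an integration by parts in $s$ give
\[
U(t,z)=e^{-tj}\big(U(0,z)+N(0,z)\big)-N(t,z)
+\int_0^te^{-(t-s)j}\,\partial_sN(s,z)\,ds .
\]
All the exponentials have modulus at most $e^{|t|/2}$. By Lemma \ref{flow},
$u^2\in C^1(\R;H^1\cap X_{3/2})$. Plancherel's theorem then shows that
$\norm{e^{\mu x}u(t)}_{H^1}$ stays bounded as $\mu\uparrow1$. Hence
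$e^xu(t)\in H^1$, and \eqref{decay} holds with $\lambda=1$ at the times $t$ and
$0$.

(ii) A function $\varphi(x-ct)$ solves \eqref{bbm} if
$c\varphi''=(c-1)\varphi-\varphi^2/2$. For $\varphi=B\sech^2(\beta x/2)$ this
holds when $c\beta^2=c-1$ and $B=3c\beta^2$, which gives \eqref{sol}. Take
$\beta=2\lambda\ge2$. Then $e^{\lambda|x|}u(t)\in H^1$ for all $t$, and
$|B|\le4$. Finally,
\[
\norm{u}_{H^1}^2=B^2\Big(\frac8{3\beta}+\frac{8\beta}{15}\Big)
\le16\Big(\frac43+\frac{16\lambda}{15}\Big)\le40\lambda .
\]
This completes the proof. \qed

\end{document}
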